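\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dk}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\ov}{\overline}

\title{First passage times over arbitrary L\'evy boundaries\\ for subdiffusive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a L\'evy process $X$ time-changed by the inverse of an independent subordinator. Constantinescu, Loeffen and Patie found the joint law of its passage time and overshoot over a boundary $a+b_t$, where $b$ is a further independent subordinator. We determine this law when $b$ is an arbitrary independent L\'evy process, with no moment or regularity assumption. Its transform is a series built from their composite Wiener-Hopf factors, and it converges at a geometric rate that does not depend on the processes. The series collapses to one term for monotone boundaries. Their formula itself holds only if $b$ is a subordinator or the time change is linear. We also obtain closed forms when $X$ and $-b$ jump in one and the same direction, which covers Brownian boundaries for spectrally one-sided $X$. The proofs rest on a Hardy inequality valid for all L\'evy processes and on a reflection principle for spectrally negative ones.
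\end{abstract}

\noindent\textbf{AMS 2020 subject classifications:} Primary 60K15, 60G51. Secondary 60G40, 91G05.

\section{Introduction and main results}

Running a L\'evy process on the clock of an inverse subordinator is the standard way to model a particle that is repeatedly trapped. Such processes arise as scaling limits of continuous-time random walks \cite{MS}, and in risk theory they describe claims arriving according to a Cox-renewal process. They are not Markov, so classical fluctuation theory does not apply to them directly.

Throughout, $X$, $k$ and $b$ are independent L\'evy processes issued from $0$. The process $k$ is a subordinator with Laplace exponent
\[
\phi(u)=\dk u+\int_0^\infty(1-e^{-ur})\mu(dr),\qquad \dk>0\ \text{ or }\ \mu(0,\infty)=\infty ,
\]
and $\ell_t=\inf\{s>0;\ k_s>t\}$. We put $Z=-b$ and, for $a\ge0$,
\[
Y_t=X_{\ell_t}+Z_t,\qquad T_a=\inf\{t>0;\ Y_t>a\},\qquad O_a=Y_{T_a}-a .
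\]
Thus $T_a$ is the first passage time of $X_\ell$ over the boundary $a+b$, and $O_a$ is the overshoot. We set $e^{-qT_a-vO_a}=0$ on $\{T_a=\infty\}$. For a L\'evy process $U$ we write $\Psi_U(\theta)=\log\E[e^{i\theta U_1}]$, $\Pi_U$ for its L\'evy measure, and $\ov U$, $\underline U$ for its running supremum and infimum. An exponential variable of rate $p$, independent of everything else, is denoted by $\e_p$.

Fix $q>0$. The process $\xi_s=Y_{k_s}=X_s+Z_{k_s}$ satisfies
\[
\E[e^{i\theta\xi_s-qk_s}]=e^{-sD(\theta)},\qquad D(\theta)=\phi(q-\Psi_Z(\theta))-\Psi_X(\theta).
\]
The function $\phi(q)-D$ is the characteristic exponent of a L\'evy process $\xi^q$, whose L\'evy measure on $\R\setminus\{0\}$ is
\begin{equation}\label{Piq}
\Pi_q=\Pi_0+\int_0^\infty\mu(dr)e^{-qr}\,\P(Z_r\in\cdot),\qquad\text{where }\ \Pi_0=\Pi_X+\dk\,\Pi_Z .
\end{equation}
Let $S$ and $I$ be independent and distributed as the supremum and the infimum of $\xi^q$ on $[0,\e_{\phi(q)}]$. Their transforms are the \emph{composite Wiener-Hopf factors} of Constantinescu, Loeffen and Patie. The main theorem of these authors \cite[Theorem 1.4]{CLP} states that, if $b$ is a subordinator, then for $p>0$ and $0\le v\ne p$,
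\begin{equation}\label{CLP}
\E\big[e^{-qT_{\e_p}-vO_{\e_p}}\big]=\frac{p}{p-v}\left(1-\frac{\E[e^{-pS}]}{\E[e^{-vS}]}\right).
\end{equation}
Their proof uses the monotonicity of $b$ to show that the passage cannot occur while the particle is trapped. This fails for a Brownian boundary, and even for a line of negative slope.

For non-monotone boundaries, the exact results known to us require special waiting times. When these are of phase type, $Y$ is a Markov additive process with finitely many states and has a matrix Wiener-Hopf factorization, see \cite{Iv}. Renewal risk processes perturbed by a Brownian motion or by a spectrally negative L\'evy process are treated in \cite{LG,ZYY} for generalized Erlang and Coxian waiting times. These methods do not cover the stable time change.

This paper removes every assumption on the L\'evy process $b$. The results are stated in the next two subsections, two examples are worked out in Section \ref{sec:ex}, and Section \ref{sec:proofs} contains the proofs.

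\subsection{The L\'evy boundary via a series of composite Wiener-Hopf factors}

For Borel $f\ge0$ on $[0,\infty)$ and $y\ge0$, define
\begin{align}
Gf(y)&=\frac1{\phi(q)}\,\E[f(y-S-I);\ S\le y],\label{G}\\
Kf(y)&=\int_0^\infty\mu(dr)e^{-qr}\,\E[f(y-Z_r);\ Z_r\le y<\ov Z_r].\label{K}
\end{align}
With $\tau_y=\inf\{t>0;\ Z_t>y\}$ and $v\ge0$, define also
\begin{equation}\label{J}
J_v(y)=q\dk+\int_{(y,\infty)}(1-e^{-v(x-y)})\Pi_0(dx)
+\int_0^\infty\mu(dr)\,\E\big[1-e^{-q(r\wedge\tau_y)-v(Z_{r\wedge\tau_y}-y)^+}\big].
\end{equation}
These objects involve only the composite factors, the L\'evy characteristics, and the fluctuations of $b$ taken alone. The kernel $K$ accounts for the traps during which the boundary dips below the particle and then returns above it. Finally, let
\begin{equation}\label{C}
C=1\ \text{ if $\mu$ has a completely monotone density},\qquad C=16200\ \text{ otherwise}.
\end{equation}

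\begin{theo}\label{thm:main}
Let $b$ be any L\'evy process, and let $p,q>0$ and $v\ge0$. Fix $1<R<1+1/C$ and put
\[
\beta=R^{-2},\qquad u_j=\E\big[(GK)^jGJ_v(\e_p)\big],\quad j\ge0.
\]
Then $M=\sum_{j\ge0}(R-1)^ju_j$ is finite and
\begin{equation}\label{main}
\E\big[e^{-qT_{\e_p}-vO_{\e_p}}\big]
=1-\sum_{n=0}^\infty(1-\beta)\sum_{j=0}^n\binom nj\beta^{\,n-j}(\beta-1)^j\,u_j .
\end{equation}
The $n$-th term of the outer sum is at most $2MR^{-n}$ in absolute value. For almost every $a>0$, the same assertions hold with $\e_p$ replaced by $a$.
\end{theo}

\begin{rem}
The series in \eqref{main} is an Euler transform of $\sum(-1)^ju_j$. Its convergence is the main point, because $K$ is not small: for a Brownian boundary and infinite $\mu$, the mass $K1(y)$ is unbounded as $y\downarrow0$. For stable, tempered stable and gamma subordinators, any $R<2$ is allowed. We have not optimized the constant $16200$. Letting $q\downarrow0$ gives $\P(T_{\e_p}<\infty)$ and the law of the overshoot.
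\end{rem}

The next result recovers \eqref{CLP}, gives its counterpart for decreasing boundaries, and identifies its exact range of validity.

\begin{prop}\label{prop:mon}
\begin{enumerate}
\item[(1)] If $b$ or $-b$ is a subordinator, or if $\mu=0$, then
\begin{equation}\label{mon}
\E\big[e^{-qT_{\e_p}-vO_{\e_p}}\big]=1-\frac{\E[e^{-pS}]}{\phi(q)}\,\E[J_v(\e_p-I)].
\end{equation}
If $b$ is a subordinator or $\mu=0$, this is \eqref{CLP}.
\item[(2)] If $b$ is not a subordinator and $\mu\neq0$, then for $v=0$ and all $p,q>0$ the left-hand side of \eqref{CLP} is strictly larger than the right-hand side.
\end{enumerate}
\end{prop}

\subsection{Spectrally one-sided processes and boundaries}\label{sec:sn}

We now give closed forms for a class of non-monotone boundaries, still with an arbitrary time change. Suppose that neither $X$ nor $Z$ has positive jumps and that $Z$ is not non-increasing. For $\Re z\ge0$, write $\psi_X(z)=\log\E[e^{zX_1}]$ and $\psi(z)=\log\E[e^{zZ_1}]$. Let $z_*$ minimize $\psi$ on $[0,\infty)$, and assume that
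\begin{equation}\label{cond}
\phi(q-\psi(z_*))>\psi_X(z_*).
\end{equation}
This holds for every $q>0$ if $\E[Z_1]\ge0$ or if $X$ is non-increasing. It always holds for all large $q$, which is enough to determine the laws below. By continuity we may fix $c>z_*$ with $\psi(c)<q$ and $\phi(q-\psi(c))>\psi_X(c)$. Any $c$ close enough to $z_*$ will do.

For $z>z_*$, let $W_z$ be the scale function of the Esscher transform of $Z$ with parameter $z$. It vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $u\mapsto1/(\psi(z+u)-\psi(z))$. Put
\begin{equation}\label{h}
h_z(y)=e^{zy}\big(1-\psi'(z)W_z(y)\big),\qquad y\in\R .
\end{equation}
Let $\nu(dy)=\int_0^\infty s^{-1}\E[e^{-qk_s};\,\xi_s\in dy]\,ds$, $y>0$, be the L\'evy measure of $S$. We shall show that there is a measure $\zeta$ on $[0,\infty)$ such that
\begin{equation}\label{zeta}
\widehat\zeta(z):=\int e^{-zx}\zeta(dx)=\exp\left(-\int_c^z dw\int_0^\infty y\,h_w(y)\,\nu(dy)\right),\qquad z\ge c .
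\end{equation}
It is a mirror image of the law of $S$, and it provides a third factor. For $z>c$, set
\begin{equation}\label{Gamma}
\Gamma_z(a)=\frac{\E[e^{zI}]}{\phi(q)\,\widehat\zeta(z)}\int_z^\infty dw\int\zeta(dx)\,\E\big[(a+x-S)\,h_w(S-x-a)\big].
\end{equation}

\begin{theo}\label{thm:sn}
\begin{enumerate}
\item[(1)] Under the assumptions above, $O_a=0$ on $\{T_a<\infty\}$. If $\Phi>0$ solves $\psi(\Phi)=q$, then for every $a>0$ with $\P(S=a)=0$,
\begin{equation}\label{up}
\E[e^{-qT_a}]=e^{-\Phi a}+\psi_X(\Phi)\,\Gamma_\Phi(a).
\end{equation}
\item[(2)] Suppose instead that $(-X,k,-Z)$ satisfies these assumptions, and let $\check c$ and $\check\Gamma$ be associated with this triple. Then, for $p>\check c$ and $v\ge0$,
\begin{equation}\label{down}
\E\big[e^{-qT_{\e_p}-vO_{\e_p}}\big]=1-p\int_0^\infty\check\Gamma_p(y)\,J_v(y)\,dy .
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
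When $Y$ jumps in both directions and $b$ is not monotone, we obtain the series \eqref{main} but no finite formula. If $k$ is a drift plus exponential jumps, that case already amounts to a $2\times2$ matrix Wiener-Hopf problem. We do not prove that a finite formula is impossible.
\end{rem}

\begin{rem}
The process $\xi^q$ comes from \cite{CLP}. For $X=0$, the kernel $K$ is the one that distinguishes killed subordinate processes from subordinate killed processes, see \cite{SV,KSV}. Lemma \ref{lem:refl} is a counterpart for measures of the weak reflection principle of Bayraktar and Nadtochiy \cite{BN}, who reflect test functions under admissibility conditions. For stable processes, the complete monotonicity of $z\mapsto h_z(y)$ that underlies it is due to Simon \cite{Si}.
\end{rem}

\section{Examples}\label{sec:ex}

In both examples $B$ is a standard Brownian motion.

\subsection{A Brownian boundary and one-sided jumps}

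Let $X$ have no positive jumps and let $Z_t=\gamma t+\sqrt2B_t$. Then $\psi(z)=z^2+\gamma z$ and $h_z(y)=e^{-(z+\gamma)y}$ for $y>0$. By \eqref{zeta}, $\zeta(dx)$ is proportional to $e^{-\gamma x}\P(S\in dx)$. Let $S'$ be an independent copy of $S$, and put
$\chi_z(x)=e^{zx}\1_{\{x<0\}}-e^{-(z+\gamma)x}\1_{\{x>0\}}$. Integrating in $w$ in \eqref{Gamma}, we get, under \eqref{cond} and for all but countably many $a$,
\[
\E[e^{-qT_a}]=e^{-\Phi a}+\frac{\psi_X(\Phi)\,\E[e^{\Phi I}]}{\phi(q)\,\E[e^{-(\Phi+\gamma)S}]}\;\E\big[e^{-\gamma S'}\chi_\Phi(S-S'-a)\big].
\]

Now let $X$ have no negative jumps and let $b_t=\gamma t+\sqrt2B_t$ with $\gamma\ge0$. If $X$ is a compound Poisson process, $T_a$ is the ruin time in a Cox-renewal risk model perturbed by diffusion, with an arbitrary claim distribution. With $I'$ an independent copy of $I$, \eqref{down} reads, for all $p,q>0$ and $v\geq0$,
\[
\E\big[e^{-qT_{\e_p}-vO_{\e_p}}\big]=1-\frac{p\,\E[e^{-pS}]}{\phi(q)\,\E[e^{(p+\gamma)I}]}\int_0^\infty\E\big[e^{\gamma I'}\chi_p(I'-I-y)\big]J_v(y)\,dy .
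\]

\subsection{Fractional subdiffusive processes and a Brownian boundary}

Let $X$ be arbitrary, $b=\sqrt2B$, $\phi(u)=u^\alpha$ with $0<\alpha<1$, and $v=0$. For $\lambda>\sqrt q$, put $\omega(\lambda)=\frac{\sin\pi\alpha}{\pi}(\lambda^2-q)^\alpha$. Since $\mu(dr)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty t^\alpha e^{-tr}dt\,dr$, the classical reflection principle gives
\[
K(y,dy')=\int_{\sqrt q}^\infty e^{-\lambda(y+y')}\omega(\lambda)\,d\lambda\,dy',\qquad
J_0(y)=\int_{\sqrt q}^\infty\frac{2q(1-e^{-\lambda y})}{\lambda(\lambda^2-q)}\,\omega(\lambda)\,d\lambda .
\]
By \eqref{G}, the Laplace transform at $\lambda$ of $G[e^{-\lambda'\cdot}]$ is
$g(\lambda,\lambda')=\E[e^{-\lambda S}]\,\E[e^{\lambda'I}]/(q^\alpha(\lambda+\lambda'))$. Hence, with $\lambda_0=p$,
\[
u_j=2pq\int_{(\sqrt q,\infty)^{j+1}}\frac{g(\lambda_j,0)-g(\lambda_j,\lambda_{j+1})}{\lambda_{j+1}(\lambda_{j+1}^2-q)}\prod_{i=1}^{j}g(\lambda_{i-1},\lambda_i)\prod_{i=1}^{j+1}\omega(\lambda_i)\,d\lambda_i ,
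\]
and \eqref{main} holds for every $1<R<2$.

\section{Proofs}\label{sec:proofs}

We use two classical facts about a L\'evy process $U$. The first is the Wiener-Hopf factorization, see \cite[Chap.~VI]{Be} or \cite[Chap.~6]{Ky}. At an independent exponential time $\e$, the variables $\ov U_\e$ and $\ov U_\e-U_\e$ are independent, the latter has the law of $-\underline U_\e$, and the reciprocals of their Laplace transforms are Bernstein functions.

The second is the maximal inequality of Montgomery-Smith \cite{Mo}, in the form \cite[Theorem 1.1.5]{dG}: partial sums $\Sigma_j$ of i.i.d.\ variables satisfy $\P(\max_{j\le n}|\Sigma_j|>y)\le9\,\P(|\Sigma_n|>y/30)$. By dyadic approximation,
\begin{equation}\label{max}
\P\Big(\sup_{t\le r}|U_t|>y\Big)\le9\,\P(|U_r|>y/30),\qquad r,y>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

The plan is to count the traps in which $Y$ exceeds $a$ before $\xi$ does. The factorial moments of this count are the $u_j$. A Hardy inequality shows that it has exponential moments, and the probability that it vanishes can then be recovered from the $u_j$.

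For a jump time $s$ of $k$, call $[k_{s-},k_s]$ a \emph{trap}, and put $r_s=k_s-k_{s-}$ and $Z^s_t=Z_{k_{s-}+t}-Z_{k_{s-}}$ for $t\le r_s$. Work in the usual augmentation of the filtration generated at time $s$ by $(X_u,k_u)_{u\le s}$ and $(Z_{t\wedge k_s})_{t\ge0}$. By independence and the standard properties of subordination \cite[Section 30]{Sa}, the following hold in this filtration.
\begin{itemize}
\item $(\xi,k)$ is a L\'evy process, and the pairs $(r_s,Z^s)$ form a Poisson point process with characteristic measure $\mu(dr)\P((Z_t)_{t\le r}\in\cdot)$.
\item The jumps of $\xi$ at continuity times of $k$ form a Poisson point process with characteristic measure $\Pi_0$.
\item Almost surely $X$ and $k$ never jump together, and $Z$ does not jump at an endpoint of a trap. Hence $Y_{k_{s-}+t}=\xi_{s-}+Z^s_t$ for $0\le t\le r_s$.
\end{itemize}

Fix $a\ge0$. Say that the trap at $s$ is \emph{crossing} if $\xi_{s-}+\ov{Z^s}_{r_s}>a$, and let $N_s$ be the number of crossing traps in $[0,s]$. For a function $w$ on $\{0,1,\ldots,\infty\}$, put
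\[
\mathcal U[w]f(a)=\int_0^\infty\E\big[e^{-qk_s}f(a-\xi_s)\,w(N_s);\ \ov\xi_s\le a\big]ds,\qquad V=\mathcal U[\1_{\{0\}}].
\]
Every $t\geq0$ lies in a trap or in the range of $k$. So $\sup_{t\le k_s}Y_t\le a$ if and only if $\ov\xi_s\le a$ and $N_s=0$. As $k$ is strictly increasing, the stopping time $\sigma=\inf\{s;\ \sup_{t\le k_s}Y_t>a\}$ equals $\ell_{T_a}$, and
\begin{equation}\label{V}
Vf(a)=\E\int_0^{\sigma}e^{-qk_s}f(a-\xi_s)\,ds .
\end{equation}

\begin{lem}\label{lem:comp}
We have $1-\E[e^{-qT_a-vO_a}]=VJ_v(a)$, and $\mathcal U\big[\binom{\cdot}{j}\big]=(GK)^jG$ for all $j\ge0$.
\end{lem}

\begin{proof}
Write
\[
1-e^{-qT_a-vO_a}=q\int_0^{T_a}e^{-qt}dt+e^{-qT_a}(1-e^{-vO_a})\1_{\{T_a<\infty\}}.
\]
The range of $k$ contributes $q\dk\int_0^\sigma e^{-qk_s}ds$ to the integral. The last term vanishes unless $Y$ jumps over $a$, and such a jump either lies in a trap or is a jump of $\xi$ at a continuity time of $k$. Let $s\le\sigma$ and $y=a-\xi_{s-}$. A jump of $\xi$ of size $x>y$ at a continuity time $s$ of $k$ contributes $e^{-qk_{s-}}(1-e^{-v(x-y)})$. A trap at $s$ contributes to the two terms together
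\[
e^{-qk_{s-}}\big(1-e^{-q(r_s\wedge\tau)-v(Z^s_{r_s\wedge\tau}-y)^+}\big),
\]
where $\tau$ is the passage time of $Z^s$ above $y$. The compensation formula and \eqref{V} give the first claim.

Weighting by $e^{-qk_s}$ turns $\xi$ into $\xi^q$ killed at rate $\phi(q)$. So $\mathcal U[1]=G$ by the Wiener-Hopf factorization. For $j\ge1$, classify the $j$-element sets of crossing traps by their earliest element. On $\{\ov\xi_s\le a\}$, that trap starts and ends at or below $a$. The Markov property at its end and the compensation formula therefore give $\mathcal U\big[\binom\cdot j\big]=GK\,\mathcal U\big[\binom\cdot{j-1}\big]$.
\end{proof}

Functions on $[0,\infty)$ are extended by $0$ to $\R$. Let $\Lp$ be the cone of non-negative functions in $L^2[0,\infty)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. For $f\in\Lp$, put
\[
m_f(x)=\int_0^xf^2,\qquad\Delta_f(x)=\|f(\cdot+x)-f\|^2,\qquad
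\En(f)=\phi(q)\|f\|^2+\frac12\int\Delta_f(x)\,\Pi_q(dx).
\]
Since $f$ vanishes on $(-\infty,0)$, we have $m_f(|x|)\le\Delta_f(x)$. Since $\Delta_f^{1/2}$ is subadditive, it follows that
\begin{equation}\label{tele}
m_f(30|x|)\le900\,\Delta_f(x).
\end{equation}
The substitution $y=x+\ov Z_r$ in \eqref{K} gives
\begin{equation}\label{Kform}
\langle g,Kf\rangle=\int_0^\infty\mu(dr)e^{-qr}\,\E\int_{-\infty}^0g(x+\ov Z_r)\,f(x+\ov Z_r-Z_r)\,dx .
\end{equation}

\begin{lem}[Hardy inequality]\label{lem:hardy}
For all $f\in\Lp$ we have $\langle f,Kf\rangle\le C\,\En(f)$, with $C$ as in \eqref{C}.
\end{lem}

\begin{proof}
Let $H(r)$ be the expectation in \eqref{Kform} with $g=f$. As $\ov Z_r-Z_r$ has the law of $-\underline Z_r$, the bounds \eqref{max} and \eqref{tele} give
\[
H(r)\le\tfrac12\E\big[m_f(\ov Z_r)+m_f(-\underline Z_r)\big]\le9\,\E[m_f(30|Z_r|)]\le16200\cdot\tfrac12\E[\Delta_f(Z_r)].
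\]
Integrating against $e^{-qr}\mu(dr)$ and using \eqref{Piq} proves the general case.

If $\mu$ has a completely monotone density, $e^{-qr}\mu(dr)$ is a mixture of exponential laws. It then suffices to show that $\E[H(\e)]\le\frac12\E[\Delta_f(Z_\e)]$ for an independent exponential time $\e$. Put $f_1(x)=\E[f(x+\ov Z_\e)]$ and $f_2(x)=\E[f(x+\ov Z_\e-Z_\e)]$. By the Wiener-Hopf factorization,
\[
\E[H(\e)]=\int_{-\infty}^0f_1f_2,\qquad\tfrac12\E[\Delta_f(Z_\e)]=\|f\|^2-\int_\R f_1f_2 .
\]
Let $\varphi$ be the characteristic function of $\ov Z_\e$ or of $\ov Z_\e-Z_\e$. Then $1/\varphi$ is the boundary value of a Bernstein function equal to $1$ at $0$. Hence $\Re(1/\varphi)\ge1$, that is, $|\varphi|^2+|1-\varphi|^2\le1$. By Plancherel's theorem, $\|f_i\|^2+\|f-f_i\|^2\le\|f\|^2$ for $i=1,2$. As $f=0$ on $(-\infty,0)$, this yields $\int_\R f_i^2+\int_{-\infty}^0f_i^2\le\|f\|^2$. Therefore $\int_\R f_1f_2+\int_{-\infty}^0f_1f_2\le\|f\|^2$, as required.
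\end{proof}

\begin{lem}\label{lem:energy}
If $g\in\Lp$, then $f=Gg\in\Lp$ and $\En(f)\le\langle g,f\rangle$.
\end{lem}

\begin{proof}
Let $P_tg(y)=\E[e^{-qk_t}g(y-\xi_t)]$, and let $P^0_tg(y)$ be the same expectation restricted to $\{\ov\xi_t\le y\}$. Then $P^0_t\le P_t$ on non-negative functions, and $f=\int_0^\infty P_t^0g\,dt$. In particular $\|f\|\le\|g\|/\phi(q)$. With $\tilde f$ the Fourier transform of $f$,
\[
\frac1{2\pi}\int|\tilde f|^2\,\Re(1-e^{-tD})=\langle f,f-P_tf\rangle\le\langle f,f-P^0_tf\rangle=\int_0^t\langle f,P^0_sg\rangle ds\le\int_0^t\langle f,P_sg\rangle ds .
\]
Divide by $t$ and let $t\downarrow0$. Fatou's lemma and the strong continuity of $(P_t)$ on $L^2(\R)$ give $\frac1{2\pi}\int|\tilde f|^2\Re D\le\langle g,f\rangle$. The left-hand side is at least $\En(f)$, because $\Re D(\theta)\ge\phi(q)+\int(1-\cos\theta x)\Pi_q(dx)$.
\end{proof}

Put $\delta=R-1$, so that $\delta C<1$. By Lemma \ref{lem:comp},
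\[
V_R:=\mathcal U[R^{\,\cdot}]=\sum_{j\ge0}\delta^j(GK)^jG .
\]

\begin{lem}\label{lem:moment}
The kernel $V_R$ maps $\Lp$ into $\Lp$, and $\E[V_RJ_v(\e_p)]<\infty$.
\end{lem}

\begin{proof}
Let $K_n$ be $K$ with $\mu$ restricted to $(1/n,\infty)$, and put $V^{(n)}=\sum_{j\le n}\delta^j(GK_n)^jG$. These kernels are bounded on $L^2$ and on $L^\infty$, and $V^{(n)}$ increases to $V_R$.

\emph{Step 1.} Suppose that $g\ge0$ satisfies, for some $A<\infty$,
\begin{equation}\label{dual}
\langle g,f\rangle\le A\,\En(f)^{1/2}\qquad\text{for all }f\in\Lp .
\end{equation}
This is the case for every $g\in\Lp$. We claim that $V_Rg\in\Lp$. Let $g_n=(g\wedge n)\1_{[0,n]}$ and $f_n=V^{(n)}g_n$. Then $f_n=G(g_n+\delta K_nf_n')$ for some $0\le f_n'\le f_n$. By Lemma \ref{lem:energy}, $\En(f_n)$ is finite. By the same lemma and Lemma \ref{lem:hardy},
\[
\En(f_n)\le\langle g,f_n\rangle+\delta\langle Kf_n,f_n\rangle\le A\,\En(f_n)^{1/2}+\delta C\,\En(f_n).
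\]
So $\phi(q)\|f_n\|^2\le A^2/(1-\delta C)^2$, and the claim follows by monotone convergence.

\emph{Step 2.} We show that $J_v\le\mathrm{const}\cdot(1+g)$ for some $g$ satisfying \eqref{dual}. Put
\[
\Lambda=\Pi_0+\int_{(0,1]}\mu(dr)\P(\ov Z_r\in\cdot),\qquad\pi(u)=\Pi_q(\{|x|>u/30\}).
\]
By \eqref{max}, $\Lambda(u,\infty)\le9e^q\pi(u)$. From \eqref{J},
\[
J_v(y)\le\phi(q)+\mu(1,\infty)+v\int_y^\infty e^{-v(u-y)}\Lambda(u,\infty)\,du .
\]
So the bound holds with $g(y)=\int_{y\wedge1}^1\pi(u)du$. By \eqref{tele}, $\pi(u)m_f(u)\le\int m_f(30|x|)\Pi_q(dx)\le1800\,\En(f)$. Hence
\[
\langle g,f\rangle=\int_0^1\pi(u)\int_0^uf(y)\,dy\,du\le\int_0^1\pi(u)\sqrt{u\,m_f(u)}\,du\le\sqrt{1800\,\En(f)}\int_0^1\sqrt{u\pi(u)}\,du .
\]
The last integral is finite, since $\Pi_q$ is a L\'evy measure and so $\int_0^1u\pi(u)du<\infty$.

\emph{Step 3.} It remains to bound $V_R1$. Let $g_0(y)=e^{-y}$. By \eqref{G}, $Gg_0(y)\ge e^{-y}\E[e^I]\,G1(y)$. So, for $L>0$ and $A_L=e^L/\E[e^I]$,
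\[
G1\le A_LGg_0+\phi(q)^{-1}\1_{(L,\infty)}.
\]
If $\ov Z_r>y$ and $y-Z_r>L$, then $\ov Z_r-Z_r>L$. Thus $K\1_{(L,\infty)}\le9\pi(L)$ by \eqref{max}. Choose $L$ with $9\delta\pi(L)\le\phi(q)/2$. Then
\[
V^{(n)}1=G1+\delta\sum_{j<n}\delta^j(GK_n)^jG\,K_nG1\le\phi(q)^{-1}+A_LV^{(n)}g_0+\tfrac12V^{(n)}1 .
\]
As $V^{(n)}1$ is bounded, we obtain $V_R1\le2/\phi(q)+2A_LV_Rg_0$. By the three steps, $V_RJ_v$ is dominated by a constant plus an element of $\Lp$. It is therefore integrable against $e^{-pa}da$.
\end{proof}

We can now conclude. Lemma \ref{lem:moment} says that $M<\infty$. For integers $n,N\ge0$, let
\[
w_n(N)=(1-\beta)\sum_{j=0}^n\binom nj\beta^{\,n-j}(\beta-1)^j\binom Nj .
\]
These are Meixner polynomials, with generating function
\[
\sum_{n\ge0}w_n(N)x^n=\frac{1-\beta}{1-\beta x}\left(\frac{1-x}{1-\beta x}\right)^N,\qquad|x|<R^2 .
\]
On $|x|=R$ we have $|1-x|=R\,|1-\beta x|$ and $|1-\beta x|\ge1-1/R$. Cauchy's estimate and evaluation at $x=1$ give
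\begin{equation}\label{meix}
|w_n(N)|\le2R^{N-n},\qquad\sum_{n\ge0}w_n(N)=\1_{\{N=0\}}.
\end{equation}
Whenever $V_RJ_v(a)<\infty$, the event $\{N_s=\infty\}$ makes no contribution to $\mathcal U[\cdot]J_v(a)$. For such $a$, dominated convergence yields
\[
VJ_v(a)=\sum_{n\ge0}\mathcal U[w_n]J_v(a),\qquad|\mathcal U[w_n]J_v(a)|\le2R^{-n}V_RJ_v(a).
\]
By Lemma \ref{lem:comp}, this is the assertion for almost every $a$. Integrating against $pe^{-pa}da$ gives \eqref{main}.\qed

\subsection{Proof of Proposition \ref{prop:mon}}

In case (1) we have $K=0$, so the series in \eqref{main} sums to $u_0$. The lack of memory of $\e_p$ gives $u_0=\phi(q)^{-1}\E[e^{-pS}]\,\E[J_v(\e_p-I)]$, which is \eqref{mon}.

If $b$ is a subordinator or $\mu=0$, then $J_v(y)=\phi(q)+\int_{(y,\infty)}(1-e^{-v(x-y)})\Pi_q(dx)$. Apply Lemma \ref{lem:comp} to the process $\xi^q$, with no time change, a constant boundary and discount rate $\phi(q)$. It shows that $1-GJ_v(a)$ is the joint transform of the passage time and overshoot of $\xi^q$ at level $a$. The Pecherskii-Rogozin identity \cite[Theorem 49.2]{Sa} states that, for $a=\e_p$, this transform is the right-hand side of \eqref{CLP}.

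In case (2), $\P(Z_t>0)>0$ for all $t>0$. So there is $\varepsilon>0$ with $\int\mu(dr)\P(\tau_\varepsilon<r)>0$. Thus $J_0\le\phi(q)$ everywhere and $J_0<\phi(q)$ on $[0,\varepsilon]$. For $0<a<\varepsilon$, right-continuity at time $0$ gives $V\1_{[0,\varepsilon]}(a)>0$. Hence
\[
1-\E[e^{-qT_a}]=VJ_0(a)\le\phi(q)G1(a)=\P(S\le a),
\]
with strict inequality for $0<a<\varepsilon$. Integration gives $\E[e^{-qT_{\e_p}}]>1-\E[e^{-pS}]$.\qed

\subsection{Proof of Theorem \ref{thm:sn}}

We work under the assumptions of Section \ref{sec:sn} and use two facts from \cite[Chap.~8]{Ky}. First, $1-\psi'(z)W_z$ is a ruin probability, so $0\le h_z(y)\le e^{zy}$. Second, if $\psi(z)>0$, then
\begin{equation}\label{res}
\int_0^\infty e^{-\psi(z)t}\,\P(Z_t\in dx)\,dt=\frac{h_z(-x)}{\psi'(z)}\,dx .
\end{equation}
Note that $h_z(-x)=e^{-zx}$ for $x>0$. We first construct a kernel that maps the positive part of this resolvent to its negative part, simultaneously for all $z$.

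\begin{lem}[Reflection principle]\label{lem:refl}
There is a positive kernel $\rho_y(dx)$ on $(0,\infty)$ such that, for all $z,w>z_*$,
\begin{gather}
\int xe^{-zx}\rho_y(dx)=y\,h_z(y)\quad\text{for a.e. }y>0,\label{r1}\\
\int_0^\infty xe^{-wx}h_z(x)\,dx=\int_0^\infty xe^{-zx}h_w(x)\,dx,\label{r2}\\
h_z(x)\,dx=\int_0^\infty e^{-zy}\rho_y(dx)\,dy\quad\text{on }(0,\infty).\label{r3}
\end{gather}
Moreover, $h_z(y)\le e^{z_*y}$ for $y>0$.
\end{lem}

\begin{proof}
For $z,w>z_*$, let
\[
\kappa(z,w)=\frac{\psi(z)-\psi(w)}{z-w}=\int_0^1\psi'(tz+(1-t)w)\,dt .
\]
The function $\psi'(z_*+\cdot)$ is a non-zero Bernstein function. So $\kappa(z_*+\cdot,z_*+\cdot)$ is the Laplace exponent of a possibly killed bivariate subordinator, and $1/\kappa$ is the Laplace transform of a measure on $[0,\infty)^2$. So is $\partial_z\kappa$, since $\psi''$ is completely monotone on $(z_*,\infty)$. Hence
\[
\partial_z\log\kappa(z,w)=\iint e^{-zx-wy}\,\Upsilon(dx,dy)
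\]
for a positive measure $\Upsilon$. On the other hand, for $w>z$, \eqref{h} gives
\begin{equation}\label{Lh}
\int_0^\infty e^{-wy}h_z(y)\,dy=\frac1{w-z}-\frac{\psi'(z)}{\psi(w)-\psi(z)}=\partial_z\log\kappa(z,w).
\end{equation}
By uniqueness of Laplace transforms, $\int e^{-zx}\Upsilon(dx,dy)=h_z(y)dy$. So the two outer members of \eqref{Lh} agree for all $z,w>z_*$. Differentiating in $w$ and using the symmetry of $\kappa$ gives \eqref{r2}.

Disintegrate $\Upsilon(dx,dy)=\Upsilon_y(dx)dy$, so that $\int e^{-zx}\Upsilon_y(dx)=h_z(y)$ for a.e.\ $y$. Since $h_z$ is continuous on $(0,\infty)$, $h_z(y)$ is non-increasing in $z$ for each $y>0$. With $h_z(y)\le e^{zy}$, this gives the last assertion.

By concavity, $\partial_z\log\kappa\le1/(z-z_*)$, which tends to $0$ as $z\to\infty$. So $\Upsilon$ does not charge $\{x=0\}$, and $\rho_y(dx)=(y/x)\Upsilon_y(dx)$ satisfies \eqref{r1}. Finally, multiply both sides of \eqref{r3} by $xe^{-wx}$ and integrate. By \eqref{r1}, the results are the two sides of \eqref{r2}, and \eqref{r3} follows.
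\end{proof}

Let $\mathcal A$ be the set of continuous functions $F$ on $\R$ such that $e^{-cx}F(x)\to0$ as $|x|\to\infty$ and $\E[F(Z_t)]=0$ for all $t\ge0$. Let $\mathcal M$ be the set of signed measures $m$ such that $\int e^{cx}|m|(dx)<\infty$ and $\int F\,dm=0$ for all $F\in\mathcal A$. It is a vector space, it contains the law of each $Z_t$, and it is closed under weak convergence of the measures $e^{cx}m(dx)$.

\begin{lem}\label{lem:alg}
\begin{enumerate}
\item[(1)] $\mathcal M$ is closed under convolution.
\item[(2)] For $z>c$, the function $F_z(x)=xh_z(x)$ belongs to $\mathcal A$.
\item[(3)] The measure $\zeta$ in \eqref{zeta} exists. The measure $\Theta$ defined by $\int F\,d\Theta=\int\E[F(S-x)]\zeta(dx)$ belongs to $\mathcal M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F\in\mathcal A$ and $m,m'\in\mathcal M$. For each $t$, the function $x\mapsto\E[F(x+Z_t)]$ is in $\mathcal A$, so $m$ annihilates it. By Fubini's theorem, $y\mapsto\int F(x+y)m(dx)$ is then in $\mathcal A$, and $m'$ annihilates it.

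(2) Let $F$ be continuous with $e^{-cx}F(x)\to0$ as $|x|\to\infty$. Then $t\mapsto\E[F(Z_t)]$ is continuous and $O(e^{\psi(c)t})$. By \eqref{res}, $F\in\mathcal A$ if and only if, for all large $w$,
\begin{equation}\label{crit}
\int_0^\infty F(y)e^{-wy}dy+\int_0^\infty F(-x)h_w(x)\,dx=0 .
\end{equation}
The function $F_z$ is continuous, and it has the required decay because $z_*<c<z$. For $F=F_z$, \eqref{crit} is \eqref{r2}.

(3) For $F\in\mathcal A$, \eqref{crit}, \eqref{r3} and uniqueness of Laplace transforms give
\begin{equation}\label{bal}
F(y)+\int F(-x)\rho_y(dx)=0\qquad\text{for a.e. }y>0 .
\end{equation}
Write $\mathcal D(z)=\phi(q-\psi(z))-\psi_X(z)$, so that $\E[e^{z\xi_s-qk_s}]=e^{-s\mathcal D(z)}$ for $0\le\Re z\le\Phi$. Since $\mathcal D(c)>0$, the Wiener-Hopf factorization gives $\E[e^{cS}]<\infty$ and
\begin{equation}\label{WHc}
\E[e^{zS}]\,\E[e^{zI}]=\phi(q)/\mathcal D(z),\qquad\Re z=c .
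\end{equation}
In particular, $(1\wedge y)e^{cy}\nu(dy)$ is a finite measure on $(0,\infty)$. Choose measures $\nu_n$, with bounded densities and compact supports in $(0,\infty)$, such that $(1\wedge y)e^{cy}\nu_n(dy)$ converges weakly to it.

Let $\nu_n^*=\int\nu_n(dy)\rho_y$. By \eqref{r3}, $\nu_n^*(dx)\le\mathrm{const}\cdot h_c(x)dx$, so $\int e^{-cx}\nu_n^*(dx)<\infty$. By \eqref{bal}, the measure $\nu_n(dx)+\nu^*_n(-dx)$ is in $\mathcal M$. By (1), so is its convolution exponential. A multiple $\Theta_n$ of the latter has transform
\[
\int e^{zx}\Theta_n(dx)=\exp\left(\int(e^{zy}-1)\nu_n(dy)\right)\exp\left(\int(e^{-zx}-e^{-cx})\nu^*_n(dx)\right),\qquad\Re z=c .
\]
The first factor converges to $\E[e^{zS}]$. The second is the Laplace transform of a measure $\zeta_n$ on $[0,\infty)$. By \eqref{r1}, for real $z\ge c$ it equals the right-hand side of \eqref{zeta} with $\nu_n$ in place of $\nu$. We have $yh_w(y)\le ye^{z_*y}\le\mathrm{const}\cdot(1\wedge y)e^{cy}$ uniformly in $w\ge c$. So these transforms converge to the right-hand side of \eqref{zeta}, which is continuous at $z=c$.

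By the continuity theorem, the probability measures $e^{-cx}\zeta_n(dx)$ converge weakly, and the limit defines $\zeta$. Hence $e^{cx}\Theta_n(dx)\to e^{cx}\Theta(dx)$ weakly, and $\Theta\in\mathcal M$.
\end{proof}

\begin{lem}\label{lem:green}
If $a>0$, $\P(S=a)=0$ and $z>c$, then $V[e^{-z\cdot}](a)=\Gamma_z(a)$.
\end{lem}

\begin{proof}
Put $A(z)=V[e^{-z\cdot}](a)$. For $\Re z=c$, the process $e^{z\xi_s-qk_s}+\mathcal D(z)\int_0^se^{z\xi_u-qk_u}du$ is a martingale. Stop it at $\sigma\wedge s$ and let $s\to\infty$. Since $\mathcal D(c)>0$, we get from \eqref{V} that
\begin{equation}\label{dyn}
A(z)\mathcal D(z)=e^{-za}-\int e^{zx}\eta(dx),\qquad\eta(dx)=\E[e^{-qk_\sigma};\ \xi_\sigma-a\in dx,\ \sigma<\infty],
\end{equation}
and that $\int e^{cx}\eta(dx)<\infty$.

The process $Y$ has no positive jumps, so $X_\sigma+Z_{T_a}=a$ and $\xi_\sigma-a=Z_{k_\sigma}-Z_{T_a}$ on $\{T_a<\infty\}$. Given $(X,k)$, the time $T_a$ is a stopping time of $Z$ and $k_\sigma$ is a function of $T_a$. By the strong Markov property, $\eta$ is a mixture of the laws of the $Z_t$. Thus $\eta\in\mathcal M$, and
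\begin{equation}\label{eta}
\int e^{zx}\eta(dx)=\E\big[e^{-qT_a-(q-\psi(z))(k_\sigma-T_a)};\ T_a<\infty\big].
\end{equation}

Let $\Theta^a$ be $\Theta$ translated by $-a$, and put $m=\Theta^a-\Theta*\eta$. Multiply \eqref{dyn} by $\E[e^{zS}]\widehat\zeta(z)$ and use \eqref{WHc}. This gives
\begin{equation}\label{m}
\widehat m(z):=\int e^{zx}m(dx)=\frac{\phi(q)\,A(z)\,\widehat\zeta(z)}{\E[e^{zI}]},\qquad\Re z=c .
\end{equation}
Since $1/\E[e^{zI}]$ is a Bernstein function, the right-hand side divided by $z$ is the transform of a measure on $(-\infty,0]$. But $\widehat m(z)/z=\int e^{zx}m((x,\infty))dx$. So $m$ is carried by $(-\infty,0]$, and \eqref{m} holds for all $\Re z\ge c$.

For real $z\geq c$, the bounds $V\le G$ and $\widehat\zeta(z)\le1$ give $0\le\widehat m(z)\le\E[e^{-z(a-S)};S\le a]$. This tends to $\P(S=a)=0$ as $z\to\infty$. Also $h_z(x)=e^{zx}$ for $x<0$, and $\Theta*\eta\in\mathcal M$ by Lemma \ref{lem:alg}. Hence, for $z>c$,
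\[
\widehat m'(z)=\int F_z\,dm=\int F_z\,d\Theta^a=\int\zeta(dx)\,\E\big[(S-x-a)\,h_z(S-x-a)\big].
\]
Integrating from $z$ to $\infty$ and substituting in \eqref{m} gives $A(z)=\Gamma_z(a)$.
\end{proof}

We now prove item (1) of the theorem. We have already seen that $O_a=0$. In view of \eqref{eta}, both sides of \eqref{dyn} extend continuously to the strip $c\le\Re z\le\Phi$ and analytically to its interior. They therefore agree at $z=\Phi$. There $\mathcal D(\Phi)=-\psi_X(\Phi)$, the right-hand side of \eqref{eta} is $\E[e^{-qT_a}]$, and $A(\Phi)=\Gamma_\Phi(a)$ by Lemma \ref{lem:green}. This is \eqref{up}.

For item (2), let $\check G$, $\check K$ and $\check V$ be the kernels of $(-X,k,-Z)$. From \eqref{G},
\[
\langle g,Gf\rangle=\frac1{\phi(q)}\int_0^\infty\E[g(x+S)]\,\E[f(x-I)]\,dx .
\]
The change of sign exchanges $S$ and $-I$, so $\check G$ is the adjoint of $G$. By time reversal, it also exchanges the two coordinates of $(\ov Z_r,\ov Z_r-Z_r)$ in law. So $\check K$ is the adjoint of $K$, by \eqref{Kform}.

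For $f,g\in\Lp$, Lemma \ref{lem:moment} and \eqref{meix} give $\langle g,Vf\rangle=\sum_n\langle g,\mathcal U[w_n]f\rangle$, and likewise for $\check V$. Each $\mathcal U[w_n]$ is a linear combination of the kernels $(GK)^jG$, whose adjoints are $(\check G\check K)^j\check G$. Thus $\langle g,Vf\rangle=\langle\check Vg,f\rangle$, and this extends to all $f\ge0$ by monotone convergence. Take $g(a)=pe^{-pa}$ and $f=J_v$. Lemmas \ref{lem:comp} and \ref{lem:green} then yield \eqref{down}.\qed

\end{document}
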